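\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,theorem}

\def\Z{\mathbb{Z}}
\def\Ent{\mathop{\rm Ent}\nolimits}
\def\Sim{\mathop{\rm Sim}\nolimits}
\def\lr{\leftrightarrow}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\medskip}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}
\theorembodyfont{\normalfont}
\newtheorem{exam}[defi]{Example}

\begin{document}

\title{Reversible spin chains, nilpotency, \\ and the undecidability of rapid mixing on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spin chain on a ring of $n$ cells is a Markov chain in which neighboring cells are updated by a fixed rule, the same everywhere. We consider symmetric rules that are irreducible on every ring, so that the equilibrium is unique and uniform. For a class of such rules, we show that rapid mixing is equivalent to the nilpotency of a rewriting system. We then build self-simulating rewriting systems, and deduce that no algorithm can tell the nearest-neighbor rules with mixing time $O(\log n)$ from those with mixing time at least $\exp(n^\alpha)$. The result carries over to two-state chains and to Lindbladians. This settles the case of one-dimensional periodic systems, which recent undecidability theorems for rapid mixing left open, and does so under detailed balance with a stationary state of full rank.
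\end{abstract}

{\noindent\bf AMS classification (2020):} Primary: 60K35, 60J27, 03D35. Secondary: 68Q42, 82C20, 81S22.

\tableofcontents

\section{Introduction}

A \emph{spin chain} is a row of cells, each holding a letter of a finite alphabet. At random times, a few consecutive cells change their letters according to a local rule. Such chains, and their quantum versions generated by \emph{Lindbladians}, are the basic models of relaxation to equilibrium.

A chain of $n$ cells is \emph{rapidly mixing} if its distance to equilibrium decays exponentially in time, with a prefactor polynomial in $n$. Its mixing time is then $O(\log n)$. This property makes the equilibrium easy to sample, and it protects local observables against perturbations of the rule~\cite{CLMP}. One would therefore like to recognize it from the rule.

\medskip

\emph{Relaxation in dimension one.}
Under detailed balance, one expects a one-dimensional system to relax quickly. This is a theorem for finite-range stochastic Ising models with positive rates~\cite{HS}, and a uniform spectral gap is known for quantum Gibbs samplers on chains~\cite{BC}. When some transitions are prohibited, relaxation can be very slow~\cite{BGKL,HCL}. In those examples, however, the bulk dynamics splits into many closed classes, and a bath at the boundary is needed to connect them. G\'acs's automaton~\cite{Gacs} is slow and translation invariant, but it is not an equilibrium dynamics.

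\medskip

\emph{Undecidability.}
D\"unnweber, Cirac, Styliaris and Trivedi~\cite{DCST}, working mostly with open boundaries, proved that mixing in polynomial time is undecidable for translation invariant Lindbladians. Lin~\cite{Lin} proved that rapid mixing is undecidable under the promise of a unique stationary state. His theorems cover dimension two with open or periodic boundaries, and dimension one with open boundaries. The stationary state in these reductions is pure and absorbing. In the slow instances, relaxation enters from the boundary, or from a seam of the torus, and takes linear time.

The remaining geometry is the ring, and Lin points out the obstacle. On a torus, an aperiodic tile set guarantees that every configuration has a defect from which relaxation can start. In dimension one, aperiodic tile sets do not exist. So two questions are in order. Is rapid mixing decidable on the ring? Does it become decidable if the dynamics is irreducible and satisfies detailed balance?

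\medskip

We answer both questions in the negative.

{\em First, for classical chains.} With each Turing machine we associate a symmetric nearest-neighbor rule which is irreducible on every ring. If the machine halts, the spectral gap is bounded below and the mixing time is $O(\log n)$. If it does not, the inverse gap and the mixing time exceed $\exp(n^\alpha)$ for all large $n$ (Theorem~\ref{th-main}). In particular, translation invariance, reversibility and irreducibility together do not force polynomial mixing in dimension one. The same holds with two letters and a finite range (Theorem~\ref{th-two}).

{\em Second, for quantum chains.} We obtain the same alternative for Lindbladians on a ring which satisfy detailed balance and whose only stationary state is the maximally mixed state (Corollary~\ref{co-lind}). The gap between the two cases makes the notions of \cite{DCST} and \cite{Lin} undecidable at once.

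\medskip

\emph{Methods.}
We identify the loss of memory with a nilpotency property, and then reduce the halting problem to nilpotency. This scheme was used for deterministic cellular automata by Bu\v{s}i\'c, Mairesse and Marcovici~\cite{BMM}, on the basis of Kari's theorem~\cite{Kari}. Here the automaton is replaced by a reversible rewriting system, that is, by a semigroup presentation; this description of constrained chains is developed in~\cite{BGKL}.

Irreducibility on all rings is then a condition of Burnside type. The first infinite finitely presented nil semigroup is due to Ivanov-Pogodaev and Kanel-Belov~\cite{IK}. Finitely presented nil algebras and periodic groups were recently announced in~\cite{OAI}, by what we understand to be self-simulating presentations. We claim no new existence result in algebra. We need control on every finite ring, a dependence on a machine, and lower bounds on the length of derivations, and we give a direct construction with these features. It relies on the self-simulation technique of G\'acs~\cite{Gacs} and of Durand, Romashchenko and Shen~\cite{DRS}, and on Bennett's way of computing and uncomputing~\cite{Ben}.

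\medskip

Section~\ref{se-def} contains the definitions and two standard estimates. Section~\ref{se-nil} relates mixing to nilpotency. Section~\ref{se-und} gives the construction and proves the main theorem. The two-state and quantum versions are in Section~\ref{se-ext}.

\section{Reversible spin chains}\label{se-def}

Let $\Sigma$ be an alphabet with $q\geq2$ letters, and write $\Z_n=\Z/n\Z$. Rings always have at least three cells.

\begin{defi}
A \emph{rule} of \emph{range} $R\geq 2$ is a symmetric stochastic matrix $K$ indexed by $\Sigma^R$, with rational entries. It is \emph{nearest-neighbor} if $R=2$. Let $E=\Z$, or $E=\Z_n$ with $n\geq R$. The \emph{spin chain} of rule $K$ is the following process on $\Sigma^E$. Each window $\{i,\dots,i+R-1\}$ has an independent Poisson clock of rate $1$. When it rings, the content $u$ of the window is replaced by $v$ with probability $K(u,v)$.
\end{defi}

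For the construction on $\Z$, see~\cite{Lig}. A replacement with $K(u,v)>0$ is called a \emph{transition}. We specify rules by a symmetric relation $\lr$ on $\Sigma^R$: we put $K(u,v)=q^{-R}$ when $u\lr v$ and $u\neq v$, and leave the remaining mass on the diagonal.

On $\Z_n$, the generator is $G_n=\sum_i(K_i-I)$, where $K_i$ is $K$ acting on the $i$-th window. It is symmetric, so the uniform measure $\pi_n$ is reversible. The rule is \emph{irreducible} if the chain is irreducible on every ring on which it is defined.

\begin{exam}\label{ex-east}
Take $\Sigma=\{0,*\}$ and the relation $*0\lr **$. This is the East model~\cite{JE}: a cell may change when its left neighbor is $*$. The rule is not irreducible, since the configuration $0\cdots0$ is blocked.
\end{exam}

\subsection*{Mixing time and spectral gap}

For an irreducible rule, let $\lambda_n$ be the smallest non-zero eigenvalue of $-G_n$, and set
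\[
d_n(t)=\max_x\|e^{tG_n}(x,\cdot)-\pi_n\|_{TV},\qquad t_n=\inf\{t\mid d_n(t)\leq1/4\}.
\]

\begin{defi}
The rule is \emph{rapidly mixing} if there is $C$ such that $d_n(t)\leq Cn^Ce^{-t/C}$ for all $n$ and $t$. It is \emph{ergodic on $\Z$} if, from every initial configuration, the law of the chain on $\Z$ converges weakly to the uniform product measure.
\end{defi}

\begin{lemm}\label{le-fast}
Consider an irreducible rule. Assume that, for some $k$, any two words of length $k$ which differ only in their last letter are connected by transitions inside the word. Then there are $c,C>0$ such that, for all $n$ and $t$,
\begin{equation}\label{eq-fast}
\lambda_n\geq c,\qquad d_n(t)\leq C\sqrt n\,e^{-ct}.
\end{equation}
\end{lemm}

\begin{pf}
We use the following facts from \cite[Section 3]{DS}. Let $\mathcal E$ be the Dirichlet form of a finite reversible chain. If $\Ent(f^2)\leq C\mathcal E(f,f)$ for all $f$, then the gap is at least $1/C$ and the relative entropy decays at least as $e^{-t/C}$. Every irreducible chain satisfies such an inequality. Finally, the inequality tensorizes, which gives
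\[
\Ent_{\pi_n}(f^2)\leq C_1\sum_{i\in\Z_n}\sum_{a\in\Sigma}\sum_x\pi_n(x)\bigl(f(x^{i,a})-f(x)\bigr)^2 ,
\]
where $C_1$ depends only on $q$, and $x^{i,a}$ is $x$ with the letter $a$ written in cell $i$.

For each word $w\in\Sigma^k$ and letter $a$, fix a sequence of transitions changing the last letter of $w$ into $a$. Let $m$ bound their lengths. For $n>k$, this gives a path from $x$ to $x^{i,a}$ which acts in the $k$ cells ending at $i$. Apply the Cauchy--Schwarz inequality along these paths. A given transition of the ring is used at most $kq^{k+1}m$ times, since it determines $x$ once $i$, $w$, $a$ and the number of the step are chosen. As $\pi_n$ is uniform, we obtain $\Ent_{\pi_n}(f^2)\leq C_2\,\mathcal E(f,f)$ with $C_2$ independent of $n$. Enlarging $C_2$ takes care of the rings with $n\leq k$. The initial relative entropy is at most $n\log q$, and Pinsker's inequality yields \eqref{eq-fast}.
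\end{pf}

\begin{lemm}\label{le-slow}
Consider an irreducible rule, a set $B\subset\Sigma^{\Z_n}$ with $\pi_n(B)\leq1/4$, and $m\geq 1$. Assume that from some configuration $x$, one cannot leave $B$ in fewer than $m$ transitions. Then
\[
t_n\geq \frac m{4n},\qquad \lambda_n\leq\frac{2n^2\log q}{m}.
\]
\end{lemm}

\begin{pf}
Set $t=m/(4n)$. By Markov's inequality, the clocks ring fewer than $m$ times before time $t$ with probability at least $3/4$. Hence $d_n(t)\geq1/2$, which gives the first bound. The second follows from the spectral estimate $d_n(t)\leq\frac12q^{n/2}e^{-\lambda_nt}$.
\end{pf}

\section{Rapid mixing and nilpotency}\label{se-nil}

In this section we introduce a class of rules for which both irreducibility and rapid mixing have a combinatorial meaning.

\begin{defi}
A \emph{rewriting system} $S$ consists of a finite alphabet $A$, a finite symmetric set of \emph{moves} $u\lr v$ between words of equal length, and a finite set of \emph{forbidden} words. It is a \emph{pair system} if all these words have length $2$.
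\end{defi}

A move acts on a configuration $x\in A^E$ by replacing one occurrence of $u$ by $v$. A configuration is \emph{faulty} if it contains a forbidden word. The \emph{lifetime} $\tau(x)$ is the least number of moves leading from $x$ to a faulty configuration. We call $x$ \emph{safe} if $\tau(x)=\infty$. Moves send safe configurations to safe configurations. We write $h_S(n)$ for the largest lifetime of a configuration on $\Z_n$.

\begin{defi}
The system $S$ is \emph{nilpotent} if it has no safe configuration on $\Z$. It is \emph{nil on rings} if it has no safe configuration on any $\Z_n$, $n\geq3$.
\end{defi}

The terms refer to the semigroup with zero in which the moves are relations and the forbidden words vanish.

\begin{lemm}\label{le-comp}
If $S$ is nilpotent, there is $k$ such that every word of length $k$ can be made faulty by moves inside the word.
\end{lemm}

\begin{pf}
Each $x\in A^\Z$ can be made faulty within some interval $[-j,j]$. The same moves work on the whole cylinder defined by $x_{[-j,j]}$. Finitely many of these cylinders cover $A^\Z$.
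\end{pf}

\begin{exam}
Suppose that $S$ has no moves. Its safe configurations on $\Z$ form a subshift of finite type, which is either empty or has a periodic point. So $S$ is nilpotent as soon as it is nil on rings. This is the obstacle mentioned in the Introduction, and we will need moves to get around it.
\end{exam}

Let $S$ be a pair system. We add a letter $*$, which is created at faults and frees its right neighbor as in Example~\ref{ex-east}. It is a reversible counterpart of the spreading symbols of \cite{Kari,Lin}. The nearest-neighbor rule $K_S$ on $\Sigma=A\cup\{*\}$ has the following transitions:
\begin{enumerate}
\item[(T1)] the moves of $S$;
\item[(T2)] $ab\lr **$, for each forbidden pair $ab$;
\item[(T3)] $*a\lr *b$, for all $a,b\in\Sigma$.
\end{enumerate}

\begin{theo}\label{th-nil}
Let $S$ be a pair system which is nil on rings. Then $K_S$ is irreducible, and
\[
[\ S\mbox{ nilpotent}\ ]\iff[\ K_S\mbox{ rapidly mixing}\ ]\iff[\ K_S\mbox{ ergodic on }\Z\ ].
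\]
If $S$ is nilpotent, then \eqref{eq-fast} holds. In any case, for $n$ large enough,
\begin{equation}\label{eq-life}
t_n\geq h_S(n)/(4n),\qquad 1/\lambda_n\geq h_S(n)/(2n^2\log q).
\end{equation}
\end{theo}

\begin{pf}
A configuration on a ring which contains $*$ leads to $*\cdots*$ by (T3). One which does not contain $*$ is not safe, so (T1) and (T2) create a $*$. Since transitions can be reversed, the rule is irreducible.

Assume that $S$ is nilpotent, take $k$ from Lemma~\ref{le-comp}, and consider a word of length $k+1$ over $\Sigma$. If its first $k$ letters do not include $*$, create one among them by (T1) and (T2). Use (T3) to write $*$ in the following cells, up to cell $k$, and then to change the last letter. Finally, undo the earlier transitions, which involved only the first $k$ cells. Lemma~\ref{le-fast} gives \eqref{eq-fast}, hence rapid mixing.

Assume that $K_S$ is rapidly mixing. Fix $x\in\Sigma^\Z$, an interval $[-j,j]$, and a large time $t$. Set $n=\lceil t^2\rceil$. Compare the chain on $\Z$ with the chain on the ring obtained by closing up $[-n,n]$, using the same initial letters and the same updates in the common windows. Disagreements can only start at $\pm n$, and each of the two fronts moves inwards at rate at most $1$. So the chains differ on $[-j,j]$ at time $t$ with probability at most $2t/(n-j)$. This bound and $d_{2n+1}(t)$ both tend to $0$ as $t\to\infty$. The rule is thus ergodic on $\Z$.

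Assume that $S$ is not nilpotent, and start the chain on $\Z$ from a safe configuration. Up to any given time, the windows whose clocks have not rung cut $\Z$ into finite pieces, each of which undergoes finitely many transitions. By induction, all of them are of type (T1). The letter $*$ never appears, so the rule is not ergodic on $\Z$.

Last, start on $\Z_n$ from a configuration of lifetime $h_S(n)$. At least $h_S(n)$ transitions of type (T1) must occur before a $*$ can be created. Lemma~\ref{le-slow} with $B=A^{\Z_n}$ gives \eqref{eq-life}, because $\pi_n(B)=(1-1/q)^n$.
\end{pf}

\section{Undecidability on the ring}\label{se-und}

Here is our main result. Halting always refers to the blank input.

\begin{theo}\label{th-main}
There are a constant $\alpha>0$ and an algorithm which, given a Turing machine $M$, returns an irreducible nearest-neighbor rule with the following properties.
\begin{enumerate}
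\item[(i)] If $M$ halts, then there are $c,C>0$ such that $\lambda_n\geq c$ and $d_n(t)\leq C\sqrt n\,e^{-ct}$ for all $n$ and $t$. The rule is ergodic on $\Z$.
\item[(ii)] If $M$ does not halt, then $t_n\geq\exp(n^\alpha)$ and $\lambda_n\leq\exp(-n^\alpha)$ for all large $n$. The rule is not ergodic on $\Z$.
\end{enumerate}
In particular, rapid mixing, polynomial mixing, the existence of a uniform spectral gap, and ergodicity on $\Z$ are all undecidable for irreducible nearest-neighbor rules.
\end{theo}

It follows, with $\alpha=\beta/2$, by combining Theorem~\ref{th-nil} with the next statement.

\begin{theo}\label{th-sys}
There are a constant $\beta>0$ and an algorithm which, given $M$, returns a pair system $S$ that is nil on rings, and is nilpotent if and only if $M$ halts. If $M$ does not halt, then $h_S(n)\geq\exp(n^\beta)$ for all large $n$.
\end{theo}

The idea is to simulate a pair system $S'$ by a pair system $S$ with a much smaller alphabet, each letter of $S'$ being spread over a block of cells. We do this in two steps, through a network of gates (Section~\ref{ss-net}) whose variables are then laid out on the line (Section~\ref{ss-card}). In Section~\ref{ss-self}, we arrange for an infinite sequence of systems, each simulating the next. A safe configuration on a ring would then produce safe configurations on smaller and smaller rings.

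\subsection{Networks of gates with unknown values}\label{ss-net}

\paragraph{Verifiers.}
Let $S'$ be a pair system on an alphabet $A'$, given with a surjection $X\mapsto[X]$ from $\{0,1\}^N$ onto $A'$. Consider four $N$-bit strings $z=X^0X^1Y^0Y^1$. The \emph{verdict} of $z$ consists of six bits $f_{00},f_{01},f_{10},f_{11},m_0,m_1$, defined for $s,s'\in\{0,1\}$ by
\begin{align*}
f_{ss'}=1&\iff [X^s][Y^{s'}]\mbox{ is forbidden},\\
m_{s\oplus s'}=1&\iff [X^s][Y^{s'}]\lr[X^{1-s}][Y^{1-s'}]\mbox{ is a move}.
\end{align*}
The second line is consistent because the set of moves is symmetric.

A \emph{verifier} is a quadruple $V=(e,w,N,T)$. Here $w$ is a binary string, $T\geq4N$, and $e$ is the code of a deterministic Turing machine with one tape, whose cells are numbered $1,2,\dots$. The head starts in cell $1$, and the tape alphabet includes the $64$ possible verdicts. We say that $V$ \emph{recognizes} $S'$ if $4N+|w|<T$ and if, on each input $z\#w$, the machine halts in fewer than $T$ steps with the verdict of $z$ in cell $1$.

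We use the usual tableau of the computation. Its entry $(t,j)$, for $0\leq t\leq T$ and $1\leq j\leq T$, records the symbol in cell $j$ at time $t$, together with the state if the head is there. A halting configuration is repeated. For $t\geq1$, the entry is a function of the entries $(t-1,j')$ with $|j'-j|\leq1$, and this function can be read from $e$. The entry $(0,j)$ is a function of the $j$-th bit of $z$ if $j\leq 4N$, and is a constant otherwise.

The constructions below make sense for every verifier, whether or not it recognizes a system. For this purpose, a tape symbol which is not a verdict is read as the verdict with six zeros.

\paragraph{The network of a verifier.}
Let $E$ be $\Z$ or a ring. For each $i\in E$, there is a \emph{block} of
\[
L=1+2N+T(T+1)
\]
variables: a \emph{selector} $s_i\in\{0,1\}$, the bits of two \emph{registers} $X_i^0,X_i^1\in\{0,1\}^N$, and one \emph{gate} for each entry $(t,j)$ of the tableau. The value of a gate is either a possible tableau entry, in which case the gate is \emph{known}, or the symbol ``?''. Register bits always count as known.

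The gates of block $i$ are meant to compute the tableau for $z=X_i^0X_i^1X_{i+1}^0X_{i+1}^1$. The \emph{parents} of a gate are the gates, or the register bit, of which its entry is a function. A gate has at most three parents and at most three children. A register bit of block $i$ has two children, one in block $i$ and one in block $i-1$. The gate $(T,1)$ is the \emph{output} of its block.

An assignment of the variables is \emph{faulty} if it contains one of the following patterns:
\begin{enumerate}
\item[(F1)] a known gate which has an unknown parent, or whose value is not the one computed from its parents;
\item[(F2)] a known output, in some block $i$, whose verdict has $f_{s_is_{i+1}}=1$.
\end{enumerate}
The moves of the network are:
\begin{enumerate}
\item[(M1)] if all the parents of a gate are known and all its children are ?, switch it between ? and the value computed from its parents;
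\item[(M2)] if both children of a bit of $X_i^{1-s_i}$ are ?, flip this bit;
\item[(M3)] if the output of block $i$ is known and has $m_{s_i\oplus s_{i+1}}=1$, flip both $s_i$ and $s_{i+1}$.
\end{enumerate}
The reverse of a move is a move. Each pattern and each move involves at most seven variables, which lie in at most two consecutive blocks. Lifetimes and safe assignments are defined as for rewriting systems.

\begin{lemm}\label{le-net}
Assume that $V$ recognizes $S'$. For an assignment $v$, define $y(v)\in A'^E$ by $y(v)_i=[X_i^{s_i}]$.
\begin{enumerate}
\item[(a)] If $v$ is safe, then $y(v)$ is safe.
\item[(b)] For each $y\in A'^E$, there is an assignment $v$ with $\tau(v)\geq\tau(y)$.
\end{enumerate}
\end{lemm}

\begin{pf}
Call $v$ \emph{coherent} if it has no pattern (F1). Moves preserve coherence: in (M1) and (M2) the children of the modified variable are unknown, and selectors have no children. In a coherent assignment, induction on $t$ shows that each known gate carries the true entry of the tableau. So a known output carries the true verdict.

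Let $v$ be coherent. The moves (M1) and (M2) leave $y(v)$ unchanged, and (M3) applies to it a move of $S'$. If $v$ is faulty, it has a pattern (F2), and $y(v)$ is faulty. Hence $\tau(v)\geq\tau(y(v))$. To get (b), write codes of $y$ in the selected registers and set all gates to ?.

For (a), note that a safe $v$ is coherent. In a coherent assignment, we can \emph{clear} a block by setting its gates to ? with (M1), from row $T$ to row $0$. We can then \emph{evaluate} it with (M1), from row $0$ to row $T$. Suppose that $S'$ has a move from $y(v)_iy(v)_{i+1}$ to $ab$. Clear the blocks $i-1$, $i$ and $i+1$. With (M2), write codes of $a$ and $b$ in the unselected registers of the blocks $i$ and $i+1$. Evaluate block $i$ and apply (M3). This performs the given move on $y(v)$. If a sequence of moves leads from $y(v)$ to a forbidden pair at $(i,i+1)$, imitate it in this way, then clear and evaluate block $i$. A pattern (F2) appears, so $v$ was not safe.
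\end{pf}

\subsection{From networks to pair systems}\label{ss-card}

The variables involved in a move may be far apart in their blocks. We bring them together by letting each variable carry its name and travel inside its block.

\paragraph{Cards.}
Name the variables of a block $0,\dots,L-1$, listing the selector, the register bits, and the gates row by row. A \emph{card} is a triple $(p,a,c)$ made of a \emph{position} $p\in\Z/3L\Z$, a \emph{name} $a$, and a possible \emph{value} $c$ of the variable $a$. A block will occupy the positions $hL,\dots,hL+L-1$, for $h=0,1$ or $2$.

Consider a faulty pattern, or one side of a move of the network. It prescribes the values of $j\geq1$ variables in a block and of $j'\geq0$ variables in the next one, with $j+j'\leq7$. For $h\in\{0,1,2\}$, its $h$-th \emph{display} is the word of $j+j'$ cards with positions $hL-j,\dots,hL+j'-1$ which lists these variables with their values. The variables of the first block come first, and names increase within each block.

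We define a rewriting system $W$ on the alphabet of cards. Its forbidden words are:
\begin{enumerate}
\item[(W1)] two cards whose positions are not of the form $p,\,p+1$;
\item[(W2)] two cards with positions $p,\,p+1$, where $L\nmid p+1$, and with the same name;
\item[(W3)] the displays of the patterns (F1) and (F2).
\end{enumerate}
Its moves are:
\begin{enumerate}
\item[(W4)] two cards with positions $p,\,p+1$, where $L\nmid p+1$, exchange their names and values, and keep their positions;
\item[(W5)] the $h$-th display of one side of a move of the network is replaced by the $h$-th display of the other side.
\end{enumerate}

A configuration of cards is \emph{regular} if its positions are consecutive and each block contains each name exactly once. It then describes an assignment of the network. A regular configuration on $\Z_m$ has $n'=m/L$ blocks, and $n'$ is a multiple of $3$. In particular $n'\geq3$, which is the reason for counting positions modulo $3L$.

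\begin{lemm}\label{le-card}
A safe configuration of $W$ is regular, and describes a safe assignment. The lifetime of a regular configuration is at least that of the assignment it describes.
\end{lemm}

\begin{pf}
In a safe configuration, positions are consecutive by (W1). The moves (W4) permute the contents of a block arbitrarily, so a repeated name would lead to (W2). The $L$ names in a block are thus distinct, and the configuration is regular. Given a move or a pattern of the network, (W4) brings the relevant variables to the end of one block and the beginning of the next, where they form a display. So every move of the network can be imitated, and every faulty pattern can be turned into a word (W3). The assignment is therefore safe.

Conversely, moves preserve regularity. A move (W4) does not change the assignment, and a move (W5) applies to it one move of the network. A regular configuration can only be faulty through (W3), in which case its assignment is faulty.
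\end{pf}

\paragraph{Packing.}
Let $C\geq1$ be an integer. We define the pair system $\Sim(V,C)$. Its letters are the pairs $(u,k)$, where $u$ is a word of $7$ or $8$ cards and $k\in\{0,\dots,C\}$ is a \emph{counter}. A move on $(u,k)(u',k')$ does one of two things:
\begin{itemize}
\item it changes $k$ by $\pm1$, within $\{0,\dots,C\}$;
\item it applies a move of $W$ inside $uu'$, keeping the two lengths and the two counters.
\end{itemize}
The pair is forbidden if $uu'$ contains a forbidden word of $W$ and $k=C$. The two possible lengths will let us treat rings of all sizes, and the counter delays the appearance of faults.

\begin{prop}\label{pr-sim}
Let $S=\Sim(V,C)$. Then $h_S(n)\geq C$ for all $n\geq3$. If $V$ recognizes $S'$, we have moreover:
\begin{enumerate}
\item[(a)] if $S$ has a safe configuration on $\Z$, then so does $S'$;
\item[(b)] if $S$ has a safe configuration on $\Z_n$, then $S'$ has one on $\Z_{n'}$ for some $3\leq n'<n$;
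\item[(c)] if $n\geq3L$, there is $n'\geq3$ such that $n/L\leq n'<n$ and $h_S(n)\geq h_{S'}(n')$.
\end{enumerate}
\end{prop}

\begin{pf}
A configuration whose counters are all $0$ has lifetime at least $C$.

For a configuration $x$ of $S$, let $\bar x$ be the configuration of cards obtained by concatenation. A move of $S$ acts on $\bar x$ as at most one move of $W$, and $\bar x$ is faulty whenever $x$ is. So $\tau(x)\geq\tau(\bar x)$. In the other direction, any seven consecutive cards lie within two consecutive letters. Hence $S$ can imitate every move of $W$, and a forbidden word in $\bar x$ yields a forbidden pair after a counter is raised to $C$. So $\bar x$ is safe whenever $x$ is.

Lemmas~\ref{le-card} and \ref{le-net}(a) now give (a) and (b). In (b), the ring $\bar x$ has at most $8n$ cards, so $n'\leq8n/L<n$.

For (c), choose a multiple $m$ of $3L$ in $[7n,8n]$, and set $n'=m/L$. By Lemma~\ref{le-net}(b), some assignment on $\Z_{n'}$ has lifetime at least $h_{S'}(n')$. Describe it by a regular configuration of $m$ cards, and cut this configuration into $n$ words of length $7$ or $8$. With any counters, the result has lifetime at least $h_{S'}(n')$.
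\end{pf}

\subsection{A hierarchy of systems}\label{ss-self}

Let $e$ be a machine code as above, let $M$ be a Turing machine, and let $g\geq2$ and $N\geq4$ be integers. Let $w=w(e,M,g,N)$ be a standard binary encoding of these four data. Put
\[
V(e,M,g,N)=(e,w,N,N^g),\qquad C_N=2^{\lfloor\sqrt N/2\rfloor}-1 .
\]
We define the pair system $S(e,M,g,N)$ as $\Sim(V(e,M,g,N),C_N)$, with one exception: \emph{if $M$ halts within $N$ steps, then all pairs are declared forbidden}. This definition involves no self-reference, since $e$ is arbitrary.

A letter of $S(e,M,g,N^2)$ consists of at most eight cards and a counter of $\lfloor N/2\rfloor$ bits. Writing its fields in binary takes at most $N/2+b(g\log N+|e|)$ bits, for an absolute constant $b$. Suppose that
\begin{equation}\label{eq-fit}
b(g\log N+|e|)\leq N/2 .
\end{equation}
We then pad the codes with zeros to length $N$, and let all other $N$-bit strings denote one fixed letter. This defines the surjection $X\mapsto[X]$, and hence the verdicts for $S(e,M,g,N^2)$.

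\begin{lemm}\label{le-U}
There are a one-tape machine $U$ and an integer $\kappa\geq 1$ with the following property. For all $e,M,g,N$ satisfying \eqref{eq-fit} and all $z\in\{0,1\}^{4N}$, the machine $U$ on input $z\#w(e,M,g,N)$ halts within $(N+g+|e|+|M|)^\kappa$ steps, with the verdict of $z$ for $S(e,M,g,N^2)$ in cell $1$.
\end{lemm}

\begin{pf}
The machine runs $M$ for $N^2$ steps, and decodes the four letters. To decide whether a pair is forbidden, or whether two pairs are related by a move, it compares the counters and the lengths, and examines a bounded number of words of at most seven cards.

The conditions (W1), (W2) and (W4) are comparisons of fields. For (W3) and (W5), it tries each card of the word as the gate, bit or output named in (F1), (F2) or (M1)--(M3). From the name of that card, it computes the names of the other variables involved, by arithmetic on integers of $O(g\log N)$ bits. It checks that the word is the corresponding display. It then checks the values, which requires at most a look-up in the transition table of $e$ or in the string $w(e,M,g,N^2)$.

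The machine never runs $e$ and never enumerates an alphabet. All these operations take time polynomial in $N+g+|e|+|M|$, also on one tape.
\end{pf}

From now on, $e$ is the code of $U$ and $g=\kappa+1$. Neither depends on $M$. Given $M$, we can compute $N_0\geq4$ such that every $N\geq N_0$ satisfies \eqref{eq-fit} and
\[
4N+|w(e,M,g,N)|<N^g,\qquad (N+g+|e|+|M|)^\kappa<N^g .
\]
Set $N_k=N_0^{2^k}$ and $S_k=S(e,M,g,N_k)$. By Lemma~\ref{le-U}, the verifier $V(e,M,g,N_k)$ recognizes $S_{k+1}$. So for each $k$, one of the following holds:
\begin{itemize}
\item $M$ halts within $N_k$ steps, and $S_k$ has no safe configuration at all;
\item Proposition~\ref{pr-sim} applies with $S=S_k$ and $S'=S_{k+1}$.
\end{itemize}

\subsection{Proof of Theorem \ref{th-sys}}

The algorithm returns $S=S_0$, whose finite tables can be computed from $M$.

\medskip

\emph{The system is nil on rings.}
Suppose that some $S_k$ has a safe configuration on some $\Z_n$ with $n\geq3$, and choose the pair $(k,n)$ with $n$ minimal. Then $M$ does not halt within $N_k$ steps. By Proposition~\ref{pr-sim}(b), $S_{k+1}$ has a safe configuration on a smaller ring, a contradiction.

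\medskip

\emph{The halting case.}
If $S_0$ had a safe configuration on $\Z$, then by induction and Proposition~\ref{pr-sim}(a), every $S_k$ would have one. This fails as soon as $N_k$ exceeds the halting time of $M$. So $S_0$ is nilpotent.

\medskip

\emph{The non-halting case.}
Let $L_k$ be the block length in $S_k$, and note that $L_k\leq N_k^{3g}$. Start from $n_0=n\geq3$. As long as $n_k\geq3L_k$, let $n_{k+1}$ be given by Proposition~\ref{pr-sim}(c). The sequence decreases, so it stops at an index $j$ with $3\leq n_j<3L_j$. We have
\[
h_{S_0}(n)\geq h_{S_j}(n_j)\geq C_{N_j}.
\]
Since $N_0N_1\cdots N_j<N_j^2$, we also have
\[
n\leq n_jL_0\cdots L_{j-1}<3L_0\cdots L_j<3N_j^{6g}.
\]
Therefore $\sqrt{N_j}>(n/3)^{1/(12g)}$. With $\beta=1/(13g)$, this gives $h_{S_0}(n)\geq\exp(n^\beta)$ for all large $n$. Finally, $S_0$ is not nilpotent, since Lemma~\ref{le-comp} would then bound $h_{S_0}(n)$ for large $n$. \hfill$\square$

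\section{Extensions}\label{se-ext}

\subsection{Alphabet with two letters}

In Theorem~\ref{th-main}, the alphabet depends on $M$. We can move this dependence to the range.

\begin{theo}\label{th-two}
There is an algorithm which, given $M$, returns an irreducible rule of finite range on $\{0,1\}$ that satisfies the bounds on $\lambda_n$, $d_n$ and $t_n$ of Theorem~\ref{th-main}.
\end{theo}

\begin{pf}
Let $S$ be given by Theorem~\ref{th-sys}, with alphabet $\{1,\dots,r\}$. Put $\ell=r+4$ and $D=2\ell+4$. Each letter $a$ gets two codewords,
\[
c_j(a)=11\,0^a\,1\,0^{j-a-3},\qquad j\in\{\ell,\ell+1\}.
\]
In a concatenation of codewords, $11$ occurs exactly at the beginnings of the codewords. Call a word of length $D$ \emph{bad} if it is not a factor of such a concatenation, or if it contains $c_j(a)c_{j'}(a')11$ for a forbidden pair $aa'$. The word $1^D$ is bad. A ring without bad words is a concatenation of codewords. So is a finite word without bad words, apart from at most $D$ bits at each end.

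The rule has range $2D+1$, and two kinds of transitions:
\begin{enumerate}
\item[(B1)] $c_j(a)c_{j'}(a')11\lr c_j(d)c_{j'}(d')11$ at the beginning of the window, for each move $aa'\lr dd'$ of $S$;
\item[(B2)] the last bit of the window may be flipped if the preceding $2D$ bits contain a bad word.
\end{enumerate}
A bad word allows us to write $1^D$ just after it, and then to continue writing ones as far as we wish. So a ring with a bad word leads to $1\cdots1$. A ring of at least $2D+1$ cells with no bad word encodes at least three letters. Since $S$ is nil on rings, (B1) produces a bad word. The rule is thus irreducible.

Assume that $M$ halts. By Lemma~\ref{le-comp}, in every sufficiently long binary word, a bad word is present in the first half or can be produced there by (B1). Write ones from there up to the last but one cell, flip the last bit, and undo the earlier transitions. Lemma~\ref{le-fast} applies.

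Assume that $M$ does not halt. For $n\geq\ell^2$, we can write $n$ as a sum of $n'=\lfloor n/\ell\rfloor$ terms equal to $\ell$ or $\ell+1$. Encode on $\Z_n$ a configuration of $S$ with lifetime $h_S(n')$. Until the encoded configuration is faulty, only (B1) is possible, and the factor $111$ does not appear. Apply Lemma~\ref{le-slow} with $m=h_S(n')$ and with $B$ the set of configurations avoiding $111$, whose measure is at most $(7/8)^{\lfloor n/3\rfloor}$.
\end{pf}

{\bf Remark.} The alphabet and the range cannot both be fixed. By comparison of Dirichlet forms, the existence of a uniform gap depends only on the support of $K$, and there would be finitely many supports.

\subsection{Quantum spin chains}

Let $K$ be an irreducible rule. On $(\mathbb C^\Sigma)^{\otimes n}$, consider the Lindbladian with no Hamiltonian part and with the jump operators $\sqrt{K(u,v)}\,|v\rangle\langle u|$ on each window. It reads
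\[
\mathcal L_n=\sum_{i\in\Z_n}(\Phi_i-\mathrm{id}),\qquad
\Phi_i(\rho)=\sum_{u,v}K(u,v)\,|v\rangle\langle u|_i\;\rho\;|u\rangle\langle v|_i .
\]
As $K$ is symmetric, each $\Phi_i$ is a unital channel, self-adjoint for the Hilbert--Schmidt product. So $\mathcal L_n$ satisfies detailed balance with respect to the maximally mixed state $\sigma_n=I/q^n$. Let $\lambda_n'$ be its spectral gap, and set $d_n'(t)=\sup_\rho\frac12\|e^{t\mathcal L_n}\rho-\sigma_n\|_1$, the supremum being over all density matrices.

\begin{prop}\label{pr-q}
The only stationary state of $\mathcal L_n$ is $\sigma_n$, and
\[
\min(\lambda_n,1)\leq\lambda_n'\leq\lambda_n,\qquad d_n(t)\leq d_n'(t)\leq d_n(t)+ne^{-t}.
\]
\end{prop}

\begin{pf}
For $J\subset\Z_n$, let $\mathcal V_J$ be the span of the matrices $|x\rangle\langle y|$ such that $x$ and $y$ differ exactly on $J$. These spaces are orthogonal, and each $\Phi_i$ preserves them. On the diagonal matrices $\mathcal V_\emptyset$, the generator acts as $G_n$. If $J\neq\emptyset$, then $\Phi_i$ vanishes on $\mathcal V_J$ whenever the $i$-th window meets $J$, and the other $\Phi_i$ are contractions. Hence $-\mathcal L_n\geq1$ on $\mathcal V_J$. This proves uniqueness, the bounds on the gap, and $d_n\leq d_n'$.

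The map $e^{t\mathcal L_n}$ is the expectation of the composition of the $\Phi_i$, taken in the order in which the clocks ring. With probability at least $1-ne^{-t}$, every clock rings before time $t$, and the composition then annihilates all off-diagonal entries. So $e^{t\mathcal L_n}\rho$ is within trace distance $ne^{-t}$ of the evolution of the diagonal part of $\rho$.
\end{pf}

Together with Theorems~\ref{th-main} and \ref{th-two}, this gives:

\begin{cor}\label{co-lind}
Consider translation invariant Lindbladians on rings which satisfy detailed balance and whose only stationary state, on every ring, is the maximally mixed state. No algorithm distinguishes those which are rapidly mixing with a uniform gap from those whose mixing time and inverse gap exceed $\exp(n^\alpha)$ for all large $n$. This holds for nearest-neighbor interactions, and also for qubits with interactions of finite range.
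\end{cor}

The matrix $H_n=-G_n=\sum_i(I-K_i)$ can also be read as a Hamiltonian. Each term is positive semidefinite, has non-positive off-diagonal entries, and annihilates the product vector $(\sum_a|a\rangle)^{\otimes n}$. By irreducibility, this vector spans the kernel of $H_n$. Theorem~\ref{th-main} therefore has the following consequence.

\begin{cor}
The existence of a uniform spectral gap is undecidable for translation invariant nearest-neighbor Hamiltonians on rings, even if they are frustration-free and stoquastic, with a unique ground state on every ring which is a known product state.
\end{cor}

Bausch, Cubitt, Lucia and P\'erez-Garc\'ia~\cite{BCLP} proved the undecidability of the spectral gap for open chains, with a periodic variant under a restriction on the lengths. Their local dimension is fixed in the open case, and their gapless instances have a dense spectrum. We claim neither property here.

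Two questions remain. The slow instances of Lin~\cite{Lin} keep a uniform gap, whereas ours do not, and we do not know whether this extra promise can be imposed on the ring. Also, our exponent $\alpha$ is small, and it would be interesting to know whether $\exp(n^\alpha)$ can be replaced by $\exp(cn)$.

\end{document}
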